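\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KhL}{\mathit{Kh}_{\mathscr L}}
\newcommand{\CKhL}{\mathit{CKh}_{\mathscr L}}
\newcommand{\xo}{\mathrm{xo}}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Ribbon distance without functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sarkar's lower bound on the ribbon distance between knots, over any ground ring. It uses neither the isotopy invariance of Khovanov cobordism maps nor the injectivity theorem of Levine and Zemke.
\end{abstract}

\maketitle

\section{Introduction}

Lee's perturbation $\KhL$ of Khovanov homology \cite{Kho00,Lee05} assigns to each knot a bigraded module over $R[X]$, where $R$ is any commutative ring. Sarkar \cite{Sar20} discovered that this module constrains the number of saddles in a ribbon concordance. The purpose of this note is to simplify the proof of his theorem.

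\begin{theorem}[Sarkar]\label{thm:main}
Let $K$ and $K'$ be knots at finite ribbon distance $d$ (see Section~\ref{sec:cob}). Over any commutative ring $R$, there is an isomorphism of bigraded $R[X]$-modules
\[
(2X)^d\KhL(K)\cong(2X)^d\KhL(K').
\]
\end{theorem}

\begin{corollary}[Sarkar]\label{cor:main}
Over a field of characteristic other than $2$, the extortion order $\xo(K)$ (see Section~\ref{sec:X}) is at most the ribbon distance from $K$ to the unknot.
\end{corollary}

The original proof develops a calculus of dotted movies, computes the image of a doubled cobordism in two ways, and then applies the theorem of Levine and Zemke \cite{LZ19} that a ribbon concordance induces a split injection. That theorem depends in turn on Zemke's description of a doubled ribbon concordance \cite{Zem19} and on the invariance of cobordism maps under isotopy in four dimensions \cite{Jac04,Kho06a,BN05}. Gujral's analogue for Bar-Natan homology \cite{Guj20} relies on the Levine--Zemke argument as well. So does Zhuang's extension to all connected cobordisms \cite{Zhu22}, which is modelled on work of Juh\'asz, Miller and Zemke in knot Floer homology \cite{JMZ20}. Kang \cite{Kan19} has another proof of injectivity, which also assumes functoriality.

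We never compare two movies of a surface. The saddles of a ribbon concordance give maps in both directions between the homology of $K$ and that of the split union of $K'$ with an unlink. One local identity computes \emph{both} composites. The composite on the split link is a product of linear forms indexed by the edges of a tree, and the theorem follows by reading off one coefficient. We quote only two standard facts, which the earlier proofs also need: the band presentation of a ribbon concordance, and Reidemeister invariance.

\subsection*{Acknowledgment}
The band presentation and the sign convention are those of \cite{Sar20}. Our two lemmas are known, and are proved here for completeness. Lemma~\ref{lem:saddle} is a form of Bar-Natan's neck-cutting relation \cite{BN05}, and versions of Lemma~\ref{lem:X} appear in \cite{HN13,BLS17,AD19,Sar20}. Equation~\eqref{eq:coeff} is neck-cutting in algebraic form. Step~1 in Section~\ref{sec:main} parallels the observation in \cite{LZ19} that only the term with a dot on every sphere survives. What we contribute is the direct calculation of that term from the module structure, and the resulting proof.

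\section{Knot cobordisms}\label{sec:cob}

All links are oriented and lie in $\RR^3$. A concordance in $\RR^3\times[0,1]$ from $K$ to $K'$ is \emph{ribbon} if its height function is Morse and has only saddles and local maxima as critical points \cite{Gor81}. Two knots are at \emph{ribbon distance} at most $d$ if they are joined by a finite chain of ribbon concordances, each running in either direction and having at most $d$ saddles.

A \emph{planar saddle} is the following change of a link diagram inside a disk. We always mark two diagonally opposite endpoints $p,q$, so that they lie on different arcs in both pictures.
\[
\begin{tikzpicture}[scale=0.75]
\draw[dashed] (0,0) circle (1);
\draw[thick] (135:1) to[out=-45,in=45] (225:1);
\draw[thick] (45:1) to[out=225,in=135] (-45:1);
\fill (135:1) circle (2.5pt) node[above left] {$p$};
\fill (-45:1) circle (2.5pt) node[below right] {$q$};
\draw[->] (1.8,0.15) -- node[above] {$\sigma$} (3.2,0.15);
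\draw[<-] (1.8,-0.15) -- node[below] {$\bar\sigma$} (3.2,-0.15);
\begin{scope}[xshift=5cm]
\draw[dashed] (0,0) circle (1);
\draw[thick] (135:1) to[out=-45,in=225] (45:1);
\draw[thick] (225:1) to[out=45,in=135] (-45:1);
\fill (135:1) circle (2.5pt) node[above left] {$p$};
\fill (-45:1) circle (2.5pt) node[below right] {$q$};
\end{scope}
\end{tikzpicture}
\]
The saddle is \emph{oriented} if the orientations of the two diagrams agree outside the disk.

A ribbon concordance from $K$ to $K'$ with $n$ saddles has $n$ maxima, since it is an annulus. By the usual normal form \cite{KSS82}, surgery on $K$ along $n$ disjoint oriented bands gives the split union $K'\amalg U^n$, where $U^n$ is the $n$-component unlink. Shrinking the bands to small flat squares by an ambient isotopy gives the following \emph{band presentation}.
\begin{quote}
There is a diagram $D$ of $K$ which is turned into a diagram $E$ of $K'\amalg U^n$ by $n$ oriented planar saddles in disjoint disks.
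\end{quote}

\section{Khovanov homology}\label{sec:kh}

Let $V=R[T,X]/(X^2-T)$, and take all tensor products over $R[T]$. Write $\mu$ for the multiplication of $V$, and define the comultiplication by
\[
\Delta(v)=(X\otimes1+1\otimes X)(v\otimes1).
\]
The cube of resolutions of a diagram $D$, with a factor $V$ for each circle and edge maps $\pm\mu$ and $\pm\Delta$, is a complex $\CKhL(D)$ with homology $\KhL(D)$. The elements $1,X\in V$ have bigradings $(0,1)$ and $(0,-1)$, and multiplication by $T$ has bigrading $(0,-4)$.

For a point $p$ of $D$ other than a crossing, let $x_p$ act on each resolution by multiplying the factor of the circle through $p$ by $X$. The maps $\mu$ and $\Delta$ commute with multiplication by $X$ in either factor. Hence the $x_p$ are chain maps; they commute with each other and square to $T$. Likewise, a planar saddle induces a chain map, given on each resolution by $\mu$ or $\Delta$, which commutes with $x_p$ for every $p$ outside the interior of its disk. For an oriented saddle this map has bigrading $(0,-1)$.

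We use Reidemeister invariance in the following form \cite[Sections 4 and 5]{BN05}; see \cite{Kho06b} for this choice of $V$.
\begin{quote}
A Reidemeister move in a disk induces a bigraded $R[T]$-linear chain homotopy equivalence, which commutes with $x_p$ for every $p$ outside the disk.
\end{quote}
The last clause holds because Bar-Natan's equivalences are linear combinations of cobordisms that are products outside the disk.

\begin{lemma}\label{lem:saddle}
The chain maps of a planar saddle and its reverse satisfy $\bar\sigma\sigma=x_p+x_q$ and $\sigma\bar\sigma=x_p+x_q$.
\end{lemma}

\begin{proof}
By symmetry it suffices to compute $\bar\sigma\sigma$ on one resolution. If $p$ and $q$ lie on the same circle, we get $\mu\Delta(v)=2Xv$. Otherwise we get
\[
\Delta\mu(v\otimes w)=(X\otimes1+1\otimes X)(vw\otimes1)=(X\otimes1+1\otimes X)(v\otimes w),
\]
since $X\otimes1+1\otimes X$ annihilates $X\otimes1-1\otimes X$.
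\end{proof}

\section{The $X$-action}\label{sec:X}

Give the regions of a diagram the checkerboard coloring in which the unbounded region is white. Put $X_p=x_p$ if the region to the left of $p$ is black, and $X_p=-x_p$ otherwise. A Reidemeister move or oriented saddle does not change these signs outside its disk. The marked points of an oriented saddle have the same sign, because the region between the two arcs lies to the left of both or to the right of both.

\begin{lemma}\label{lem:X}
On homology, $X_p$ depends only on the link component containing $p$. The Reidemeister isomorphisms commute with the resulting operators.
\end{lemma}

\begin{proof}
Let $p$ and $q$ lie on one strand, just before and just after a crossing. The complex is the mapping cone of the saddle map $\sigma$ between the two smoothings of this crossing. Its differential $\partial$ and the map $h$ given by the reverse saddle are
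\[
\partial=\begin{pmatrix}\partial_0&0\\ \sigma&-\partial_1\end{pmatrix},
\qquad
h=\begin{pmatrix}0&\bar\sigma\\0&0\end{pmatrix}.
\]
Lemma~\ref{lem:saddle} gives $\partial h+h\partial=x_p+x_q$. The points $p$ and $q$ have opposite signs, so $X_p=X_q$ on homology. For the second statement, choose a point of each component outside the disk of the move.
\end{proof}

For a knot there is a single operator, denoted $X$, and it makes $\KhL(K)$ an $R[X]$-module. Over a field, the \emph{extortion order} $\xo(K)$ is the least $k$ such that $X^k$ kills every $X$-torsion element.

Now let $B=\KhL(K')$ and $M=\KhL(K'\amalg U^n)$. Let $X_0$ be the operator on $M$ belonging to $K'$, and let $X_1,\dots,X_n$ be those belonging to the unknots. By Lemma~\ref{lem:X} we may compute $M$ and these operators from a diagram of $K'$ with $n$ crossingless circles drawn beside it. Thus $M=B\otimes V^{\otimes n}$, where $X_0$ acts as $X$ on $B$, and $X_i$ acts as $\pm X$ on the $i$th copy of $V$. Identify $B$ with $B\otimes1^{\otimes n}$. Then every $y\in M$ has a unique expansion
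\[
y=\sum_{I\subseteq\{1,\dots,n\}}X_I\,y_I,
\qquad\text{where } y_I\in B \text{ and } X_I=\prod_{i\in I}X_i.
\]
Define $\epsilon\colon M\to B$ by $\epsilon(y)=y_{\{1,\dots,n\}}$, so that $\epsilon X_0=X\epsilon$. Since $X_i^2=T$, every coefficient can be recovered from $\epsilon$:
\begin{equation}\label{eq:coeff}
y_I=\epsilon(X_{I^c}\,y),\qquad\text{where } I^c=\{1,\dots,n\}\setminus I.
\end{equation}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isomorphism is symmetric and transitive, so we may assume that there is a ribbon concordance from $K$ to $K'$ with $n\le d$ saddles. Take a band presentation $D,E$. Put $A=\KhL(D)$, and identify $\KhL(E)$ with the module $M$ above. The $n$ saddles, and their reverses in the opposite order, give maps
\[
s\colon A\to M,\qquad m\colon M\to A.
\]
Every component of $E$ has a point outside the disks of the saddles, so
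\begin{equation}\label{eq:linear}
X_is=sX\quad\text{and}\quad mX_i=Xm\qquad(0\le i\le n).
\end{equation}

Let $p_j,q_j$ be the marked points of the $j$th saddle. Applying Lemma~\ref{lem:saddle} $n$ times shows that $ms$ and $sm$ are both given by $\prod_j(x_{p_j}+x_{q_j})$. The points $p_j$ and $q_j$ have the same sign. So, after replacing $m$ by $-m$ if necessary, both are given by $\prod_j(X_{p_j}+X_{q_j})$.

In $D$ all the marked points lie on one component. In $E$, consider the graph whose vertices are the $n+1$ components and whose $j$th edge joins the components of $p_j$ and $q_j$. It is connected because $K$ is connected, and it has $n$ edges, so it is a tree. Root it at $K'$, and number the unknots so that the parent $\pi(i)$ of each vertex $i\geq1$ satisfies $\pi(i)<i$. Then
\begin{equation}\label{eq:composites}
ms=(2X)^n,\qquad sm=\prod_{i=1}^n\bigl(X_i+X_{\pi(i)}\bigr).
\end{equation}
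Define
\[
f=\epsilon s\colon A\to B,\qquad g=m|_B\colon B\to A.
\]
These maps are $R[X]$-linear by \eqref{eq:linear}. They preserve the bigrading, because $s$ and $m$ have bigrading $(0,-n)$, while $\epsilon$ and the inclusion $B\to M$ have bigrading $(0,n)$.

\smallskip\noindent\textbf{Step 1: $fg=\Id_B$.}
Expand the product for $sm$ into monomials of degree $n$ in $X_0,\dots,X_n$, and apply it to $b\in B$. A monomial contributes to $\epsilon(smb)$ only if it involves all of $X_1,\dots,X_n$, that is, only if it is $X_1\cdots X_n$. This monomial occurs exactly once, since choosing $X_{\pi(i)}$ instead of $X_i$ in any factor lowers the sum of the indices. Hence $fg(b)=b$.

\smallskip\noindent\textbf{Step 2: $(2X)^n\ker f=0$.}
Suppose that $f(a)=0$. By \eqref{eq:coeff} and \eqref{eq:linear}, every coefficient of $s(a)$ vanishes:
\[
s(a)_I=\epsilon\bigl(X_{I^c}\,s(a)\bigr)=f\bigl(X^{n-|I|}a\bigr)=X^{n-|I|}f(a)=0.
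\]
So $s(a)=0$, and \eqref{eq:composites} gives $(2X)^na=ms(a)=0$.

\smallskip
By Step~1, $A\cong B\oplus\ker f$ as bigraded $R[X]$-modules. By Step~2 and $n\le d$, multiplication by $(2X)^d$ kills the second summand. Therefore $(2X)^dA\cong(2X)^dB$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\FF$ be the field, and suppose that $K$ is at finite ribbon distance $d$ from the unknot. The homology of the unknot is a copy of $\FF[X]$, and $2$ is invertible. By Theorem~\ref{thm:main}, $X^d\KhL(K)$ therefore has no nonzero $X$-torsion. If $a\in\KhL(K)$ is $X$-torsion, then so is $X^da$, and hence $X^da=0$.
\end{proof}

\end{document}
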